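\documentclass[11pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cfb}{C^{\mathrm{fb}}}
\newcommand{\Cnc}{C^{\mathrm{nc}}}
\allowdisplaybreaks

\begin{document}
\title{Feedback Capacity and Coding for the $(d,k)$-RLL Input-Constrained BEC}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the binary erasure channel (BEC) with strictly causal feedback under the $(d,k)$-runlength limited (RLL) input constraint. For finite $k$, its capacity was known only for $d=0$ and for $(d,k)=(1,2)$. For all $d<k$, we express the capacity as a concave-over-linear program with explicit linear constraints, and we achieve it with a single labeling scheme. We solve the program for two infinite families, at every erasure probability $\eps$. For $d=1$ and all $k\ge2$, the capacity is $\ln\lambda$, where
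$$f_\lambda^{\circ(k-1)}(1/\lambda)=\lambda,\qquad f_\lambda(z)=\lambda^{-1/(1-\eps)}(1+\lambda)^{\eps}(1+z)^{1-\eps}.$$
For $d=2$ and all $k\geq5$, it is determined by $k+1$ scalar equations. We also show that the feedback capacity equals the capacity with non-causal knowledge of the erasures, for all $\eps$, exactly when $d\le1$. Finally, we show that a published formula for the $(d,\infty)$ constraint exceeds the true capacity when $d\ge3$ and $\eps$ is small.
\end{abstract}

\section{Introduction}
Recording systems restrict the spacing of the `$1$'s in the stored sequence, both to limit interference and to keep the receiver's clock locked \cite{Immink}. A sequence satisfies the $(d,k)$-RLL constraint if successive `$1$'s are separated by at least $d$ and at most $k$ `$0$'s. In the standard recording constraints $(1,3)$, $(1,7)$, $(2,7)$ and $(2,10)$, both limits are active.

We study transmission of such sequences over a BEC in two models. In the feedback model, the encoder sees the past outputs. In the non-causal model, it also knows whether the current symbol will be erased.

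Sabag, Permuter and Kashyap \cite{SPK} solved both models for the $(1,\infty)$ constraint. Peled, Sabag and Permuter \cite{PSP} extended this to every $(0,k)$ constraint and proved that the two capacities coincide there. They also found the feedback capacity for $(1,2)$, showed that the two capacities can differ for $(2,\infty)$, and left open the cases $d=1$, $k\ge3$ and $2\le d<k$. Rameshwar and Kashyap gave bounds for $(d,\infty)$ in \cite{RK1} and stated an exact formula in \cite{RK2}. To our knowledge, no further case with finite $k$ has been solved.

We extend the main theorem of \cite{PSP} in three steps. First, we give a capacity formula and an optimal scheme for all $(d,k)$. Second, we prove an explicit formula and the identity $\Cfb=\Cnc$ for all $(1,k)$. Third, we give a finite formula for all $(2,k)$ with $k\ge5$. The last two results cover the four standard constraints above. Our method also shows that the formula of \cite{RK2} fails for $d\ge3$.

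The usual dynamic program for feedback capacity \cite{TM,PCVW} has a belief vector as its state and an input law for each constraint state as its action. We show that the encoder may always assign `$1$' to the messages that have waited longest, as in earliest-deadline-first scheduling \cite{LL}. The constraint state then drops out and only linear inequalities remain. Our scheme builds on the interval labelings of \cite{SPK,PSP,RK2}. Our explicit converses follow the outputs on a finite graph, as in the $Q$-graph method \cite{SPP}. The treatment of erasure runs in groups of three for $d=2$ comes from the $(2,\infty)$ bounds of \cite{PSP,RK2}.

Section~\ref{sec:def} defines the problem and Section~\ref{sec:main} states the results. The scheme is in Section~\ref{sec:code} and the upper bounds are in Section~\ref{sec:ub}. Section~\ref{sec:nc} compares the two models, and Section~\ref{sec:future} lists what remains open. The appendices show that the bounds meet.

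\section{Notations and Problem Definition}\label{sec:def}
\subsection{Notations}
Logarithms are natural and rates are in nats. We write $\bar p=1-p$ and $z^+=\max(z,0)$. The binary entropy is $H(p)$, and $g(p)=H'(p)=\ln(\bar p/p)$. Throughout,
$$0<\eps<1,\qquad \eta=1-\eps,\qquad \sigma=1+\eps+\eps^2 .$$

\subsection{Problem Definition}
In each time slot the output $Y_t$ is `$?$' with probability $\eps$, independently of the past, and is the input $X_t$ otherwise. Fix $0\le d<k\le\infty$ and put $X_0=1$. The \emph{age} is the number of `$0$'s sent since the last `$1$'. A `$1$' may be sent only at age at least $d$, and must be sent at age $k$.

A feedback encoder chooses $X_t$ from a uniform message $M$ and $Y^{t-1}$. A non-causal encoder may also use the erasure indicator of slot $t$. Both must obey the constraint for every message and history. The suprema of the rates achievable with vanishing average error probability are $\Cfb_{(d,k)}(\eps)\le\Cnc_{(d,k)}(\eps)$.

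\subsection{Splitting Rules}
A \emph{cycle} is a stretch of slots that ends with the next received `$1$'. A \emph{rule} assigns a \emph{split} $p(y)\in[0,1]$ to every word $y$ over $\{0,?\}$. The split is the probability that the next input is `$1$' when $y$ has been received in the current cycle. Define
$$m(\emptyset)=1,\qquad u(y)=m(y)p(y),\qquad m(y?)=m(y),\qquad m(y0)=m(y)-u(y).$$
If $y$ has $i$ erasures and $j$ zeros, a cycle begins with $y$ with probability $P(y)=\eps^i\eta^jm(y)$. Thus $\sum_yP(y)$ is the mean cycle length.

\begin{definition}
A rule is \emph{admissible} if $\sum_yP(y)<\infty$, if $u(y)=0$ for $|y|<d$, and if for every $y$
\begin{align}
\textstyle\sum_{i=0}^{d}u(ye^i)&\le m(y)\quad\text{for all }e\in\{0,?\}^d,\label{eq:upper}\\
\textstyle\sum_{i=0}^{k}u(ye^i)&\ge m(y)\quad\text{for all }e\in\{0,?\}^k.\label{eq:lower}
\end{align}
Here $e^i$ is the length-$i$ prefix of $e$, and \eqref{eq:lower} is absent if $k=\infty$.
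\end{definition}

Each inequality concerns a \emph{window} of consecutive slots, and the following form is easier to check. Enter the window with \emph{carried load} $G=0$. After a slot with split $p$, replace $G$ by $G+p$ if the output is `$?$', and by $G/\bar p$ if it is `$0$'. The \emph{load} at a slot with split $p$ is $G+p$.

The $u$-values of the erased slots of $e$ add up to $m(ye)G$, and those of its other slots add up to $m(y)-m(ye)$. Hence \eqref{eq:upper} says that a window of $d+1$ slots ends with load at most $1$, and \eqref{eq:lower} says that a window of $k+1$ slots ends with load at least $1$. A load that reaches $1$ stays at least $1$. Windows with $m(ye)=0$ cannot occur and impose nothing new, so we ignore them.

\section{Main Results}\label{sec:main}
Define the rate of a rule by
\begin{equation}\label{eq:rate}
R(p)=\frac{\eta\sum_yP(y)H(p(y))}{\sum_yP(y)} .
\end{equation}
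In the variables $u(y)$, the numerator is concave, and the denominator and the window inequalities are affine.

\begin{theorem}\label{thm:gen}
For all $0\le d<k\le\infty$, the capacity $\Cfb_{(d,k)}(\eps)$ is the supremum of $R(p)$ over admissible rules. The scheme of Section~\ref{sec:code} achieves every such $R(p)$. If $k<N<\infty$ and only words of length less than $N$ are kept, the resulting finite program has value within $(k+1)\eps^{\lfloor N/(k+1)\rfloor}$ of the capacity.
\end{theorem}

\begin{theorem}\label{thm:d1}
Let $2\le k<\infty$ and $f_\lambda(z)=\lambda^{-1/\eta}(1+\lambda)^\eps(1+z)^\eta$. Then
$$\Cfb_{(1,k)}(\eps)=\Cnc_{(1,k)}(\eps)=\ln\lambda,$$
where $\lambda\ge1$ is the unique number for which $k-1$ applications of $f_\lambda$ take $1/\lambda$ to $\lambda$.
\end{theorem}

For $k=2$ the equation is $\lambda^{1+\eta+1/\eta}=1+\lambda$, which agrees with the feedback result of \cite{PSP}. For $k=3$ and $\eps=\frac12$, it gives $\lambda\approx1.309$, or about $0.388$ bits.

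For $d=2$, let $h_z(p)=H(p)+\bar pz$. Given $C,W_0,W_1$, put
\begin{equation}\label{eq:J}
J(p,z)=\eta h_z(p)+\eta\max_{b,c\ge0,\ b+c\le\bar p}\left\{\eps h_{W_1}(b)+\eps^2h_{W_1}(c)\right\}+\eps^3W_0-\sigma C .
\end{equation}

\begin{theorem}\label{thm:d2}
Let $5\le k<\infty$. The equations
\begin{align}
W_j&=\max_{0\le p\le1}J(p,W_{j+1}),\qquad 0\le j\le k-3,\label{eq:s1}\\
W_{k-2}&=\eta\max\left\{h_{W_{k-1}}(\alpha)+\eps h_{J(q,2C)}(\beta)+\eps^2h_{W_1}(\gamma)\right\}+\eps^3W_0-\sigma C,\label{eq:s2}\\
W_{k-1}&=(1-\eps^2)\ln(1+e^C)+\eps^2W_1-(2+\eps^2)C,\label{eq:s3}\\
W_2&=2C\label{eq:s4}
\end{align}
have a real solution, and every solution has $C=\Cfb_{(2,k)}(\eps)$. The maximum in \eqref{eq:s2} is over probability vectors $(\alpha,\beta,\gamma)$, with $q=\gamma/(\alpha+\gamma)$, which is arbitrary if $\beta=1$.
\end{theorem}

\begin{theorem}\label{thm:nc}
Let $0\le d<k\le\infty$. Then $\Cfb_{(d,k)}(\eps)=\Cnc_{(d,k)}(\eps)$ for all $\eps$ if and only if $d\le1$.
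\end{theorem}

The main theorem of \cite{RK2} states that $\Cfb_{(d,\infty)}(\eps)$ equals
\begin{equation}\label{eq:RK}
\max_{\delta_i\ge0,\ \sum\delta_i\le1}\ \frac{\eta\sum_{i=0}^d\eps^iH(\delta_i)}{\sum_{i=0}^d\eps^i+d\eta\sum_{i=0}^d\eps^i\delta_i}.
\end{equation}

\begin{theorem}\label{thm:RK}
For every $d\ge3$ and all sufficiently small $\eps>0$, the capacity $\Cfb_{(d,\infty)}(\eps)$ is strictly smaller than \eqref{eq:RK}.
\end{theorem}

Theorems~\ref{thm:d1} and \ref{thm:d2} follow from a chain
\begin{equation}\label{eq:chain}
R(p^*)\overset{(a)}\le\Cfb\overset{(b)}\le C\overset{(c)}=R(p^*),
\end{equation}
where $C$ is the claimed value and $p^*$ is an explicit rule. Step (a) is the coding scheme. Steps (b) and (c) are in Section~\ref{sec:ub}, and for $d=1$ step (b) also bounds $\Cnc$. The chain requires $p^*$ to be admissible, which is proved in the appendices.

\section{Optimal Coding Scheme}\label{sec:code}
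\subsection{Coding Scheme}
Fix an admissible rule and assign each message a point of $[0,1)$. Both terminals keep the points that are consistent with the outputs in a \emph{queue}, which is an ordered finite list of half-open intervals. Initially the queue is $[0,1)$ and $y=\emptyset$. Each slot proceeds as follows.
\begin{enumerate}
\item Label the front fraction $p(y)$ of the queue `$1$' and the rest `$0$'. Send the label of the message point.
\item On output `$?$', move the part labeled `$1$' to the back and append `$?$' to $y$.
\item On output `$0$', delete the part labeled `$1$' and append `$0$' to $y$.
\item On output `$1$', delete the part labeled `$0$' and reset $y=\emptyset$.
\end{enumerate}
After $n$ slots, the decoder looks for a unique message point in the queue. For definiteness, a point that has left the queue sends `$1$' whenever this is allowed.

\subsection{Feasibility of the Scheme}
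\begin{lemma}\label{lem:feas}
Every point produces a $(d,k)$-RLL sequence.
\end{lemma}
\begin{proof}
Ages never increase from the front of the queue to the back. For $j\le|y|$, let $F_j$ be the fraction of the queue with age less than $j$, and let $G_j$ be the load carried over the last $j$ slots. We claim that $F_j=\min(1,G_j)$.

Both sides vanish for $j=0$. In a slot with split $p$, the points of age less than $j$ that are labeled `$0$' form a fraction $\min(F_j,\bar p)$ of the queue. So the new $F_{j+1}$ is $p+\min(F_j,\bar p)$ after an erasure and $\min(F_j,\bar p)/\bar p$ after a zero. The claim follows by induction.

If $|y|<d$, no point is labeled `$1$'. Otherwise \eqref{eq:upper} gives $p\le1-F_d$, so all points labeled `$1$' have age at least $d$. Age $k$ can occur only if $|y|\ge k$. Then \eqref{eq:lower} gives $p\ge1-F_k$, so all points of that age are labeled `$1$'.
\end{proof}

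\subsection{Rate Analysis}
\begin{lemma}\label{lem:ach}
Every rate $R<R(p)$ is achievable.
\end{lemma}
\begin{proof}
Draw $\lceil e^{nR}\rceil$ message points independently and uniformly. Given the outputs, the true point is uniform on the queue, so the cycles are i.i.d.\ and follow the rule. Let $\Lambda_n$ be the total length of the queue after $n$ slots. The mean increase of $-\ln\Lambda_n$ over a cycle is the numerator of \eqref{eq:rate}. By the renewal-reward theorem, $-\frac1n\ln\Lambda_n\to R(p)$ almost surely.

Each wrong point lies in the queue with probability $\Lambda_n$. The average error probability is therefore at most $\mathbb E\min(1,e^{nR}\Lambda_n)$, which tends to $0$. Some choice of points does at least as well as the average.
\end{proof}

\section{Upper Bounds}\label{sec:ub}
In both models the erasure indicator of slot $t$ is independent of $(M,Y^{t-1})$. Hence
\begin{equation}\label{eq:MI}
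I(M;Y^n)=\sum_{t=1}^n\eta\,\mathbb EH(p_t),\qquad p_t=\Pr(X_t=1\mid Y^{t-1},\ Y_t\ne{?}).
\end{equation}
With feedback only, the condition $Y_t\neq{?}$ can be dropped. By Fano's inequality, it suffices to bound \eqref{eq:MI}.

\subsection{General Constraints}
\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Let $R^*$ be the supremum. Lemmas~\ref{lem:feas} and \ref{lem:ach} give $\Cfb\ge R^*$.

Take any feedback code, and continue it after time $n$ by sending `$1$' whenever allowed. Condition on a history at which a cycle starts. The age is then $0$, and the subsequent values of $p_t$ define a rule with finite mean cycle length whose first $d$ splits vanish.

Along a window, let $F$ be the conditional probability that a `$1$' has already been sent in it. After an erasure the new value is at most $F+p$, and after a zero it is at most $F/\bar p$. Both are equalities in a window of $d+1$ slots, which contains at most one `$1$'. In such a window $F=G$ and $F+p\le1$. A window of $k+1$ slots must contain a `$1$', so at its last slot $G+p\ge F+p\ge1$. Thus the rule is admissible.

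Each cycle therefore contributes a nonpositive expected amount to $\sum_t(\eta H(p_t)-R^*)$. Sum over the cycles that start by time $n$. The last of them ends at expected time at most $n+(d+1)/\eta$. So $I(M;Y^n)\le R^*(n+(d+1)/\eta)$, which is the converse.

Now let $k<\infty$. A feasible point of the truncated program runs the scheme legally up to depth $N$. It extends to an admissible rule by sending `$1$' whenever allowed from then on. For any admissible rule, every $k+1$ slots contain an input `$1$', and the first one is erased with probability $\eps$. Hence
$$\sum_{|y|\ge N}P(y)\le(k+1)\eps^{\lfloor N/(k+1)\rfloor}/\eta .$$
The rate \eqref{eq:rate} is a weighted mean of numbers in $[0,\eta]$ with total weight at least $1$. The error bound follows.
\end{proof}

\subsection{Non-Causal Upper Bound for $d=1$}
The equation of Theorem~\ref{thm:d1} has a solution in $(1,2)$. Indeed, $f_1(z)>1$ for $z>0$, while $f_2$ maps $[0,1]$ into itself. Take any solution $\lambda\ge1$ and put $C=\ln\lambda$. Define $W_k=-C$ and $e^{W_j}=f_\lambda(e^{W_{j+1}})$ for $0\le j<k$. Then $W_1=C$ and $W_0=\ln(1+\lambda)-C/\eta$, so
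\begin{equation}\label{eq:bell}
W_j=\eta\ln(1+e^{W_{j+1}})+\eps W_0-C=\max_p\left\{\eta h_{W_{j+1}}(p)+\eps W_0-C\right\}.
\end{equation}

Follow the outputs on a graph with nodes $\star,Z_0,\dots,Z_k$, starting at $\star$. Whatever the output, $\star$ leads to $Z_1$ and $Z_k$ leads to $\star$. From $Z_j$ with $j<k$, the outputs $1,0,?$ lead to $\star,Z_{j+1},Z_0$, respectively. At $\star$ the last input was `$1$', and at $Z_j$ the last $j$ inputs were `$0$'. So in either model the input is forced at $\star$ and at $Z_k$.

Give $\star$ the value $0$ and $Z_j$ the value $W_j$, and let $V_t$ be the value of the node at time $t$. By \eqref{eq:bell},
$$\eta H(p_t)-C\le V_t-\mathbb E[V_{t+1}\mid Y^{t-1}].$$
Summing gives $I(M;Y^n)\le nC+O(1)$, so $\Cnc_{(1,k)}\le C$.

Let $p^*$ use the split $p_j^*=1/(1+e^{W_{j+1}})$ at $Z_j$ for $j<k$, and the forced splits at $\star$ and $Z_k$. It gives equality in every slot, and summing over a cycle gives $R(p^*)=C$. Appendix~\ref{app:d1} shows that $p^*$ is admissible. This proves Theorem~\ref{thm:d1}, including the uniqueness of $\lambda$.

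\subsection{Upper Bound for $d=2$}\label{sec:ub2}
We parse the outputs into \emph{blocks}, one for each visit to a node. The parsing starts at $\star$, and a received `$1$' always leads to $\star$. At $Z_j$ the last $j$ inputs are known to be `$0$'. The restrictions on the splits listed below hold for every admissible rule, by \eqref{eq:upper} and \eqref{eq:lower}.
\begin{itemize}
\item At $\star$, two slots with split $0$ lead to $Z_2$.
\item At $Z_j$ with $j\le k-3$ there is a \emph{plain} block. It has up to three slots, with splits $p,b,c$ satisfying $p+b+c\le1$, and it continues only after erasures. A zero in the first slot leads to $Z_{j+1}$. A zero in a later slot leads to $Z_1$. Three erasures lead to $Z_0$.
\item At $Z_{k-2}$, exactly one of the next three inputs is `$1$'. The block is as above, with splits satisfying $\alpha+\beta+\gamma=1$, except that a zero in the second slot leads to an extra node $Z'$.
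\item At $Z'$ there is a plain block whose first split is forced to be $q=\gamma/(\alpha+\gamma)$. A zero in its first slot leads to $Z_2$.
\item At $Z_{k-1}$ the first split is some $p$, and a zero leads to $Z_k$. After an erasure the second split is $\bar p$ and the third is $0$. The next node is then $Z_2$ if the second output was a zero, and $Z_1$ if it was an erasure.
\item At $Z_k$, one slot with split $1$ leads to $\star$.
\end{itemize}

\begin{lemma}\label{lem:ub2}
The system \eqref{eq:s1}--\eqref{eq:s4} has a solution. For any solution, every admissible rule has rate at most $C$. Equality holds for a rule that uses the maximizing splits in every block.
\end{lemma}
\begin{proof}
Give a slot with split $p$ the reward $\eta H(p)-C$. Give $\star$ the value $0$, $Z_j$ the value $W_j$ with $W_k=-C$, and $Z'$ the value $J(q,2C)$. The equations say that the value of each node is the maximum, over the permitted splits, of the expected reward of its block plus the expected value of the next node. At $Z_{k-1}$ the quantity to be maximized is
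\begin{equation}\label{eq:km1}
\eta[H(p)-\bar pC]+\eps\eta[H(p)+pC]+\eps^2W_1-\sigma C .
\end{equation}
Both brackets are maximal at $p=e^C/(1+e^C)$, which gives \eqref{eq:s3}. The values are bounded and a cycle has finite mean length. Summing over its blocks proves both claims about rates.

For existence, fix $C$. The right sides of \eqref{eq:s1}--\eqref{eq:s3} form the Bellman operator of a decision process on $Z_0,\dots,Z_{k-1}$ that stops with a terminal value of at most $2|C|$. From $Z_j$ with $j\le k-2$, one of the events ``stop'' and ``move to $Z_{j+1}$'' has probability at least $\eta/2$. From $Z_{k-1}$ the process stops with probability at least $\eta$. Under any policy it therefore stops within $k$ steps with probability at least $(\eta/2)^k$.

So the $k$th iterate of the operator is a sup-norm contraction, uniformly in $C$, and its fixed point is continuous in $C$. For $C=0$ all rewards are nonnegative, so $W_2\ge0$. For $C=\ln2$ they are nonpositive, so $W_2\le2C$. Some intermediate $C$ satisfies \eqref{eq:s4}.
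\end{proof}

With Theorem~\ref{thm:gen}, this gives $\Cfb_{(2,k)}\le C$, and in particular $C\ge0$. Let $p^*$ use the maximizing splits in every block. Appendix~\ref{app:d2} shows that $p^*$ is admissible, which proves Theorem~\ref{thm:d2}.

\section{When Does $\Cfb=\Cnc$?}\label{sec:nc}
\begin{proof}[Proof of Theorem~\ref{thm:nc}]
For $d\le1$, equality is Theorem~\ref{thm:d1} for $(1,k)$, the result of \cite{PSP} for $(0,k)$, and the result of \cite{SPK} for $(1,\infty)$. It is trivial for $(0,\infty)$.

Let $d\ge2$. At most a fraction $1/(d+1)$ of the inputs are `$1$'s. By \eqref{eq:MI} and concavity, $\Cfb\le\eta H(\frac1{d+1})$.

Consider the following non-causal strategy, which obeys the $(d,d+1)$ constraint. In an unerased slot, send `$1$' if the age is at least $d$. In an erased slot, send `$1$' with probability $\frac12$ at age $d$, and with probability $1$ at age $d+1$. During erasures the age is an irreducible aperiodic Markov chain whose stationary law gives mass $\frac3{2d+3}$ to $\{d,d+1\}$. So for each $\zeta>0$ there is an $N$, independent of $\eps$, such that $H(p_t)\ge H(\frac3{2d+3})-\zeta$ after any $N$ consecutive erasures.

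Give each message independent coins. A wrong message agrees with the outputs with probability $\Lambda_n$, the product over unerased slots of $p_t$ or $\bar p_t$ according to the output. The increments of $-\ln\Lambda_n$ have conditional means $\eta H(p_t)$ and bounded variances. The law of large numbers and the union bound of Lemma~\ref{lem:ach} give
$$\Cnc\ge\eta\,\eps^N\left(H(\tfrac3{2d+3})-\zeta\right).$$
Since $\frac1{d+1}<\frac3{2d+3}<\frac12$, this exceeds $\Cfb$ for small $\zeta$ and $\eps$ near $1$.
\end{proof}

The constraint $\sum\delta_i\le1$ in \eqref{eq:RK} accounts for the output pattern $?^d$. For $d\ge3$ the more likely pattern $??0^{d-2}$ also restricts the encoder.

\begin{proof}[Proof of Theorem~\ref{thm:RK}]
Let $C=\max_\delta H(\delta)/(1/\eta+d\delta)$, which is $\Cnc_{(d,\infty)}$ by \cite{PSP}. The maximizer is $\delta=1/(1+e^{dC})$, and
$$\eta(H(p)-dCp)-C=-\eta\,\mathrm{KL}(p\|\delta)\quad\text{for all }p.$$
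As $\eps\to0$, $\delta$ tends to the root $\delta_*$ of $\delta_*=\bar\delta_*^{\,d+1}$. For $d\ge3$ we have $\delta_*<0.28$. Taking $\delta_0=\delta_1=\delta_2=\delta$ and all other $\delta_i=0$ shows that \eqref{eq:RK} is at least $C-O(\eps^3)$.

An admissible rule satisfies $\sum_{|y|<d}P(y)=d$ and $\eta\sum_yP(y)p(y)=1$. Therefore
\begin{equation}\label{eq:KL}
(C-R(p))\sum_yP(y)=\eta\sum_{|y|\ge d}P(y)\,\mathrm{KL}(p(y)\|\delta).
\end{equation}
If all splits equaled $\delta_*$, the window with outputs $??0^{d-2}$ would end with load $2\bar\delta_*^{\,3}+\delta_*$. This exceeds $1$, because $2\cdot0.72^2>1$. So there is a $c_1\in(0,0.1)$ such that, for small $\eps$, every such window contains a split at distance at least $c_1$ from $\delta$.

If the window starts at $y$, the first such split occurs at a word of probability at least $\eps^2(\eta/2)^dP(y)$. Each word is selected by at most $d+1$ starting points. Also $\sum_{|y|\ge d}P(y)\ge\frac1{d+1}\sum_yP(y)$. By Pinsker's inequality and \eqref{eq:KL}, $R(p)\le C-c_2\eps^2$, where $c_2>0$ depends only on $d$. Theorem~\ref{thm:gen} completes the proof.
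\end{proof}

\section{Future Research}\label{sec:future}
We do not have a finite formula for $(2,3)$, for $(2,4)$, or for $d\ge3$. For these constraints Theorem~\ref{thm:gen} is exact but infinite-dimensional. Theorem~\ref{thm:RK} shows that an explicit formula for $(d,\infty)$ with $d\ge3$ also remains to be found. We do not know whether an optimal rule for $d\geq3$ can always be described by a finite graph.

\appendices
\section{Equality of the Bounds for $d=1$}\label{app:d1}
Call a slot \emph{silent} if its output is `$0$' or its split is $0$. Silent slots at the start of a window carry no load. In both of our graphs, a visit to $Z_j$ is preceded by exactly $j$ consecutive silent slots.

Write $p_j$ for $p_j^*$. Since $f_\lambda$ is increasing, the sequence $W_j$ is monotone. It is nonincreasing, because $W_1=C>-C=W_k$. Hence
$$\frac1{1+\lambda}=p_0\le p_1\le\dots\le p_{k-1}=\frac\lambda{1+\lambda}=\bar p_0 .$$
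Moreover, $W_0\ge W_1$ gives $1+\lambda\ge\lambda^2$, which is the inequality $p_0\ge\bar p_0^{\,2}$.

A two-slot window that starts with an erasure at $Z_j$, $j<k$, has load $p_j+p_0\le1$. All other two-slot windows contain a silent slot, so \eqref{eq:upper} holds.

In a window of $k+1$ slots, the first non-silent slot is at some $Z_j$, and at least $k+1-j$ slots remain, counting this one. If $j=k$, the load is $1$ at once. Otherwise this slot is erased. If $j=k-1$, the next load is $p_{k-1}+p_0=1$. If $j\le k-2$, the load at the third slot is either $p_j+2p_0$ or $p_j/\bar p_0+p_1$. Both are at least $1$, since $p_j\ge p_0\ge\bar p_0^{\,2}$. So \eqref{eq:lower} holds, and $p^*$ is admissible.

\section{Equality of the Bounds for $d=2$}\label{app:d2}
Fix a solution of \eqref{eq:s1}--\eqref{eq:s4}, and recall that $C\ge0$. Lemmas~\ref{lem:mono} and \ref{lem:est} order and estimate the values. Lemmas~\ref{lem:ratio}--\ref{lem:hard} compare the splits of $p^*$. Lemma~\ref{lem:adm} checks the windows. Write
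$$\lambda=e^C,\quad\xi=C/\eta,\quad w=W_1,\quad v=W_{k-1},\quad D=w-2C,$$
$$U(p)=J(p,2C),\qquad\Phi(z)=\max_pJ(p,z).$$
Let $a=0.3176\ldots$ be the root of $a=\bar a^3$. Then $\bar a/a=\bar a^{-2}<2.15$.

For $0\le p<1$, the inner maximizer $(b(p),c(p))$ in \eqref{eq:J} satisfies
\begin{equation}\label{eq:tau}
g(b)=w+\eps\tau(p),\qquad g(c)=w+\tau(p),
\end{equation}
where $\tau(p)$ is the least nonnegative number for which $p+b+c\le1$. It is continuous and nondecreasing. A block is \emph{tight} if its splits add up to $1$. A plain block that is not tight has $\tau=0$. The function $J(\cdot,z)$ is strictly concave, with derivative $\eta[g(p)-z-\eps^2\tau(p)]$.

Let $(\alpha_j,\beta_j,\gamma_j)$ be the splits at $Z_j$ for $j\le k-3$. Let $(\hat\alpha,\hat\beta,\hat\gamma)$ be the plain block that attains $\Phi(v)$. Put
$$\mu=\eps^2\tau(\alpha_1),\qquad\rho=\bar\alpha_1/\alpha_1=\lambda^2e^\mu\ge1 .$$

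The equation for $W_0$ says that $W_0+\xi$ is the largest possible mean of $h_w$ over three splits of sum at most $1$, with weights proportional to $1,\eps,\eps^2$. Therefore
\begin{equation}\label{eq:W0}
h_w(\tfrac13)\le W_0+\xi\le\ln(1+e^w).
\end{equation}
We have $\gamma_0\le\beta_0\le\alpha_0\le1/(1+e^w)$, and $h_w$ increases on this range. Put $\Psi(p)=U(p)-\eta h_{2C}(p)$, which is concave. Taking $(b,c)=(\alpha_0,\beta_0)$ in \eqref{eq:J} gives
\begin{equation}\label{eq:Psi}
\Psi(0)\ge\eta(\eps+\eps^2)(W_0+\xi)+\eps^3W_0-\sigma C=\eps W_0-C .
\end{equation}

\begin{lemma}\label{lem:mono}
We have $W_0\ge W_1\ge\dots\ge W_{k-1}$, and
\begin{equation}\label{eq:w}
\eta\left(\ln(1+\rho)-w\right)\le C+\eta\mu .
\end{equation}
\end{lemma}
\begin{proof}
Let $\nabla=(v-W_{k-2})^+$. Since $U\le w$, we have $W_{k-2}\le\Phi(v)$. Also $\Phi(z')-\Phi(z)\le\eta(z'-z)^+$. Downward induction gives $W_{j+1}-W_j\le\eta\nabla$ for all $j\le k-3$.

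Use $(p,\bar p,0)$ in \eqref{eq:s2}, with $p=\lambda/(1+\lambda)$, and subtract \eqref{eq:km1}:
$$W_{k-2}-v\ge\eta\bar p\,(v+C)+\eps\eta p\,(U(0)-C)+\eps^3(W_0-w).$$
By \eqref{eq:s3}, $v+C\ge\eps^2(W_1-W_2)\ge-\eps^2\eta\nabla$. By \eqref{eq:Psi}, $U(0)-C\ge\eps(W_0-W_2)\ge-2\eps\eta\nabla$. Hence $\nabla\le\eps^2(2\eta+\eps)\eta\nabla\le\eta\nabla$, so $\nabla=0$.

Next, $h_{2C}(\alpha_1)=\ln(1+\rho)-\mu\bar\alpha_1$ and $\Psi'(\alpha_1)=-\eta\mu$. Concavity gives $\Psi(\alpha_1)\ge\Psi(0)-\eta\mu\alpha_1$. With \eqref{eq:Psi} and $W_0\geq w$, we get
$$w=U(\alpha_1)\ge\eta\ln(1+\rho)-\eta\mu+\eps w-C,$$
which is \eqref{eq:w}.
\end{proof}

It follows that $D\ge0$ and $\alpha_0\le\alpha_1\le\dots\le\alpha_{k-3}\le\hat\alpha$. Also, by \eqref{eq:tau},
\begin{equation}\label{eq:order}
p\ge\alpha_0\ \Longrightarrow\ p\ge b(p)\ge c(p),\qquad b(p)\le\beta_0,\qquad c(p)\le\gamma_0\le\tfrac13 .
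\end{equation}
Define
$$\xi_0=0.61-0.36\eta,\qquad\ell(x)=(3.5-0.5\eps^2)x-0.693(1+\eps).$$
Expanding, $\ell(\xi_0)=0.182+0.567\eps-0.125\eps^2-0.18\eps^3$. This is at most $0.182+0.567\eps-0.305\eps^3$, and so
\begin{equation}\label{eq:ell}
\ell(\xi_0)\le\min\{0.48,\ 0.749-0.567\eta\}.
\end{equation}

\begin{lemma}\label{lem:est}
The following hold.
\begin{enumerate}
\item $0\le D\le0.683\,\eta^2\ell(\xi)$ and $\xi\ge\xi_0$.
\item $1/(1+e^w)\ge a$ and $\alpha_0\ge a$. In particular $\lambda^2\le\rho\le\bar a^{-2}$.
\item $\tau(\hat\alpha)>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:W0} and Lemma~\ref{lem:mono}, $C\le\xi\le\ln(1+\lambda^{-2})$. So $\lambda^3\le\lambda^2+1$, that is, $\lambda\le1/\bar a$. If $\mu=0$, then $\alpha_1=1/(1+\lambda^2)\ge a$. Otherwise the block at $Z_1$ is tight and $\alpha_1\ge\frac13$. Hence $\frac12\le\bar\alpha_1\le0.683$. Using the split $\alpha_1$ in $\Phi(z)$ gives
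\begin{equation}\label{eq:tan}
\Phi(z)\ge w+\eta\bar\alpha_1(z-2C).
\end{equation}

1) Since $k\ge5$, we have $\Phi(W_3)=2C$. So \eqref{eq:tan} gives $D\le\eta\bar\alpha_1(2C-W_3)$. From \eqref{eq:s3}, $w\ge2C$ and $\ln(1+\lambda)\ge\ln2+C/2$, we get
$$0\le2C-W_3\le2C-v\le\eta\,\ell(\xi).$$
This bounds $D$. Next use the splits $(\frac13,\frac13,\frac13)$ in $w=\Phi(2C)$, and apply \eqref{eq:W0} to the term $\eps^3W_0$. The result is $w\ge h_w(\frac13)-\xi-\frac23\eta D$. Therefore
$$0.636<H(\tfrac13)\le(1+\tfrac23\eta)\xi+\tfrac13(1+2\eta)D\le(1+\tfrac23\eta)\xi+0.228\,\eta^2(1+2\eta)\ell(\xi).$$
The right side increases with $\xi$. By \eqref{eq:ell}, $(1+2\eta)\ell(\xi_0)\le0.941$. So at $\xi_0$ the right side is at most $0.61+0.047\eta-0.025\eta^2<0.633$. Hence $\xi\ge\xi_0$.

2) Let $\kappa_0=-\ln\bar a<0.383$, and suppose that $w>2\kappa_0$. By \eqref{eq:tan} with $z=w$, and by \eqref{eq:W0},
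$$\xi+\tfrac12\eta(w-2\eta\xi)\le\ln(1+e^{-w})<\kappa_0 .$$
This implies $(1+\eta)\xi<\kappa_0$. But $(1+\eta)\xi_0\ge0.5$, a contradiction. So $e^w\le\bar a/a$. Finally, $\alpha_0$ either equals $1/(1+e^w)$ or is at least $\frac13$.

3) We claim that $v\le\frac12$. If $C\le\frac14$, this follows from $v\le2C$. Otherwise, by \eqref{eq:s3}, $v$ is a convex combination of $\ln(1+\lambda)-2C\le\ln2-C$ and $w-3C$, and both are below $\frac12$. If $\tau(\hat\alpha)$ were $0$, the three splits would add up to at least $1/(1+e^{1/2})+2a>1$, which is impossible.
\end{proof}

\begin{lemma}\label{lem:ratio}
Let $\alpha,\beta,\gamma>0$ have sum $1$, and put $\tau=g(\gamma)-w$. If $g(\alpha)\ge v+\eps^2\tau$ and $g(\beta)\ge w+\eps\tau$, then $\alpha\le\rho\gamma$. In particular, $\hat\alpha\le\rho\hat\gamma$.
\end{lemma}
\begin{proof}
Write $\alpha=\lambda^2s\gamma$ and $\beta=\lambda t\gamma$, and suppose that $s>e^\mu$. By \eqref{eq:s3}, the two hypotheses read
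$$\frac{1+\lambda t}{s(1+\lambda)}\ge\Big(\frac{\lambda s+t}{1+\lambda}\Big)^{\eps^2},\qquad\ln\frac{1+\lambda^2s}{\lambda t}\ge\eta w+\eps\ln\big(\lambda(\lambda s+t)\big).$$
If $z=t/s<1$, the left side of the first inequality is smaller than
$$\frac{1+\lambda z}{1+\lambda}\le\frac{\lambda+z}{1+\lambda}\le\Big(\frac{\lambda s+t}{1+\lambda}\Big)^{\eps^2}.$$
Hence $t\ge s>e^\mu$. The second inequality then gives
$$\ln(1+\rho)-C-\mu>\eta w+\eps\mu+\eps\ln(\lambda+\lambda^2).$$
Combined with \eqref{eq:w}, this yields $1+\lambda^2e^\mu>e^{2\mu}(\lambda+\lambda^2)$. That is false for $\lambda\ge1$ and $\mu\ge0$.
\end{proof}

From now on, $(\alpha,\beta,\gamma)$ is the maximizer in \eqref{eq:s2} and $q=\gamma/(\alpha+\gamma)$.

\begin{lemma}\label{lem:km2}
We have $q\ge\alpha_1$, $\alpha\ge\hat\alpha$, $\gamma\le\hat\gamma$ and $\gamma\le\beta$.
\end{lemma}
\begin{proof}
The term $(\alpha+\gamma)U(q)$ is concave, being a perspective of $U$. The entropy terms have infinite slope at $0$, so the maximizer is interior. Put $\tau=g(\gamma)-w$, $\theta=-U'(q)$ and $\omega=w-U(q)+\bar q\theta$. Equating the three partial derivatives gives
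\begin{equation}\label{eq:kkt}
g(\alpha)=v+\eps^2\tau-\eps\theta,\qquad g(\beta)=w+\eps\tau-\omega .
\end{equation}
Since $U(q)\le w=U(\alpha_1)\le U(q)+(q-\alpha_1)\theta$, we have $\bar q\theta\le\omega\le\bar\alpha_1\theta$.

If $q<\alpha_1$, then $\theta$ and $\omega$ are negative. Lemma~\ref{lem:ratio} then gives $\alpha\le\rho\gamma$, which means $q\ge\alpha_1$, a contradiction. So $q\ge\alpha_1$ and $0\le\omega\le\theta$.

Let $\hat\tau=\tau(\hat\alpha)>0$. If $\tau<\hat\tau$, each of $\alpha,\beta,\gamma$ would exceed its counterpart in the tight block $(\hat\alpha,\hat\beta,\hat\gamma)$. So $\tau\ge\hat\tau>0$, which gives $\gamma\le\hat\gamma$ and $\gamma\le\beta$. If $\alpha<\hat\alpha$, then $\eps(\tau-\hat\tau)>\theta\ge\omega$. Then $\beta<\hat\beta$ as well, and the sum is less than $1$.
\end{proof}

\begin{lemma}\label{lem:hard}
Every plain block of $p^*$, including the one at $Z'$, satisfies $p\le\bar\alpha_1(1-b(p))$. For a tight block this is equivalent to $p\le\rho\,c(p)$.
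\end{lemma}
\begin{proof}
The ratio $p/(1-b(p))$ increases with $p$, since $b$ is constant on non-tight blocks and the ratio equals $p/(p+c(p))$ on tight ones. So Lemma~\ref{lem:ratio} settles all $p\le\hat\alpha$. It remains to exclude the case $q>\hat\alpha$ and $q>\rho\,c(q)$.

In that case, some $q_*\in[\hat\alpha,q)$ has a tight block with $q_*=\rho\,c(q_*)$. Let $r=b(q_*)/c(q_*)\ge1$. Equation \eqref{eq:tau} reads
$$\ln\frac{1+\rho}r=w+\eps\tau(q_*),\qquad\ln(\rho+r)=w+\tau(q_*).$$
Subtracting gives the first inequality below. Eliminating $\tau(q_*)$ and using \eqref{eq:w} gives the second:
\begin{equation}\label{eq:r}
\ln r\le\eta\tau(q_*)\le\eta\tau(q),\qquad\ln r\le\eta(\ln(1+\rho)-w)\le C+\eta\mu .
\end{equation}
Let $L=g(q)=\ln(\alpha/\gamma)$. By Lemma~\ref{lem:km2} and \eqref{eq:r}, the numbers $e^L,r,\lambda$ all lie in $[1,\rho]\subset[1,2.15]$. On this interval $\ln(1+z)\le\ln2+0.6\ln z$, by convexity in $\ln z$. Therefore
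\begin{equation}\label{eq:Lup}
L<g(q_*)=\ln\frac{1+r}\rho\le\ln2+0.6\ln r-2C-\mu .
\end{equation}

We now bound $L$ from below. With $t=\beta/\gamma\ge1$,
$$g(\alpha)-\eps^2g(\gamma)=\ln(1+t)-L-\eps^2\ln(e^L+t)\ge(1-\eps^2)\ln2-(1+0.6\eps^2)L,$$
because the middle expression increases with $t$. By \eqref{eq:kkt} and \eqref{eq:s3}, the left side is at most
$$(1-\eps^2)\ln2-(1.4+1.6\eps^2)C-\eps\theta .$$
By \eqref{eq:r}, $\theta=\eta(2C+\eps^2\tau(q)-L)\ge\eta(2C-L)+\eps^2\ln r$. Together these give
$$(1+\eps-0.4\eps^2)L\ge(1.4+2\eps-0.4\eps^2)C+\eps^3\ln r .$$
The factor on the left is at most $1.6$, and its product with $1.4+0.4\eps$ is at most the coefficient of $C$. So $L\ge(1.4+0.4\eps)C+0.6\eps^3\ln r$. With \eqref{eq:Lup} and \eqref{eq:r}, we obtain
\begin{equation}\label{eq:star}
AC+B\mu<\ln2,\qquad A=2.8+0.4\eps+0.6\eps^3,\quad B=1-0.6\eta^2\sigma>0 .
\end{equation}
We show that \eqref{eq:star} is impossible.

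\emph{Case $\eta\ge0.69$.} Here $C\ge\eta\xi_0\ge0.249$, so $AC>\ln2$.

\emph{Case $\eta\le0.69$.} By the AM--GM inequality, three splits of sum at most $1$ have $g$-values adding up to at least $3\ln2$. For the block at $Z_1$ this says that
$$\mu\ge\frac{3\eps^2}\sigma\left(\ln2-2C-\tfrac23D\right).$$
Since $(1+2\eps)/\sigma\le2/\sqrt3$ and $\eta\eps^2\le4/27$,
$$1-\frac{3\eps^2B}\sigma=\eta\Big(\frac{1+2\eps}\sigma+1.8\,\eta\eps^2\Big)\le1.43\,\eta .$$
Put $\kappa=1-1.43\eta>0$. As $\mu\ge0$, we have $B\mu\ge\kappa(\ln2-2C-\frac23D)$ whatever the sign of the bracket. Substitute this in \eqref{eq:star}, divide by $\eta$, and use Lemma~\ref{lem:est} together with $\frac23\cdot0.683\,\eta\kappa\le0.08$. The result is
$$(A-2\kappa)\xi-0.08\,\ell(\xi)<1.43\ln2<0.992 .$$
Now $A-2\kappa\ge1.8+0.66\eta+1.38\eta^2$, so the left side increases with $\xi$. Moreover,
$$(1.8+0.66\eta+1.38\eta^2)\xi_0\ge1.098-0.2454\eta+0.2614\eta^2\ge1.04 .$$
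By \eqref{eq:ell} and $\xi\ge\xi_0$, the left side is at least $1.04-0.08\cdot0.48>1$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:adm}
The rule $p^*$ is admissible.
\end{lemma}
\begin{proof}
\emph{Windows of three slots.} It suffices to consider windows that start at an erased slot with positive split. Any other window has the load of an initial part of such a window, or of a single slot.

Suppose the window starts at the first slot of a block. For a plain block, the two possible loads are $p+b+c\le1$ and $p/\bar b+\alpha_1\le1$, by Lemma~\ref{lem:hard}. At $Z_{k-2}$, $Z_{k-1}$ and $Z_k$ the load is $1$ by construction. A window that starts at the second slot of the block at $Z_{k-1}$ has load $1/(1+\lambda)+\alpha_1\le1$.

In the remaining cases, let $(p,b,c)$ be the splits of a plain block or of the block at $Z_{k-2}$. By \eqref{eq:order} and Lemma~\ref{lem:km2}, $p\ge\alpha_0$ and $c\le\gamma_0$.
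\begin{itemize}
\item From the second slot, the loads are $b+c+\alpha_0\le1$ and $b/\bar c+\alpha_1$. In a plain block $b\le p$, so $b/\bar c\le\frac12\le\bar\alpha_1$. At $Z_{k-2}$, $b/\bar c=\beta/(\alpha+\beta)\le\bar\alpha\le\bar\alpha_1$.
\item From the third slot, the loads are $c+\alpha_0+\beta_0\le1$ and $c/\bar\alpha_0+\alpha_1\le\frac12+\frac12$.
\end{itemize}
This proves \eqref{eq:upper}.

\emph{Lower bounds on the splits.} Apart from $\star$, every block has first split at least $a$. A non-tight plain block has all its splits at least $a$. A tight plain block, and the block at $Z_{k-2}$, satisfy $c\le b$, $c\le\frac13$ and $c\le p\le\rho c$. They therefore have $c\ge a/\rho\ge\bar a^5$ and $b\ge1/(2+\rho)>\bar a^4$. At $Z_{k-1}$ the second split is $1/(1+\lambda)>\bar a^4$. Consequently:
\begin{itemize}
\item in the blocks at $Z_0,\dots,Z_{k-1}$ and $Z'$, the first two splits add up to at least $2a$;
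\item their second splits are at least $\bar a^4$, and their nonzero third splits are at least $\bar a^5$;
\item in every plain block, $p/\bar b\ge\min(\frac12,a/\bar a)=\bar a^2$.
\end{itemize}

\emph{Growth of the load.} Suppose a block other than $\star$ is entered with carried load $G$, and count slots from its start. We claim:
\begin{itemize}
\item[(i)] if its first slot is erased, the load reaches $1$ within four slots;
\item[(ii)] if $G\ge\bar a^i$ with $i\ge1$, the load reaches $1$ within $i$ slots.
\end{itemize}
Claim (ii) is clear for $i=1$. A zero in the first slot starts a new block with carried load at least $G/\bar a$, so by induction we may assume that the first slot is erased. For $i=2$, the load at the second slot is at least $\bar a^2+2a\ge1$. The blocks at $Z_{k-2}$ and $Z_{k-1}$ reach $1$ within three slots, so only plain blocks remain.

For $i=3$ we have $G\ge a$. A second erasure gives load at least $\min(1,4a)=1$ at the third slot. A zero starts a new block with carried load at least $a+\bar a^2>\bar a$, and the case $i=1$ applies.

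For (i), a zero in the second slot starts a new block with carried load at least $\bar a^2$, and the case $i=2$ applies. After two erasures, a tight block reaches $1$ at its third slot. A non-tight block passes a carried load of at least $\min(3a,2a/\bar a)>\bar a$ to the next block, and the case $i=1$ applies. This proves (i), and hence also (ii) for $i\ge4$.

\emph{Windows of $k+1$ slots.} Consider the first non-silent slot of the window. Suppose it starts a block at $Z_j$. Then at least $k+1-j$ slots remain, which suffices by (i) if $j\le k-3$ and by construction otherwise. If it starts the block at $Z'$, at least $k$ slots remain and (i) applies.

Otherwise it is an erased second or third slot of a block. It then follows a non-silent slot, so it is the first slot of the window. From a second slot, a new block starts two slots later with carried load at least $\bar a^4$. From a third slot, a new block starts one slot later with carried load at least $\bar a^5$. In both cases (ii) shows that the load reaches $1$ within $6\le k+1$ slots. This proves \eqref{eq:lower}.

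Finally, every $k+1$ slots contain an input `$1$', so the mean cycle length is finite.
\end{proof}

\end{document}
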